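\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Area-minimizing surfaces of density two]{A short proof that entire area-minimizing surfaces of density two are quadratic or planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

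\begin{abstract}
Edelen, Franco Reyna and Minter proved that an entire area-minimizing surface in $\R^n$ with density $2$ at infinity is a pair of planes or a complex conic. We give a short proof that uses no multi-valued functions, no frequency function, and no uniqueness theorem for tangent cones. Filling the spherical slices of the surface with harmonic disks shows that its density ratio is $2-O(1/R)$. If a tangent cone at infinity is a double plane, a count of harmonic functions then places the surface in $\R^4$. We also reprove their algebraicity theorem for multiplicity-one tangent cones of any density.
\end{abstract}

\maketitle

An algebraic curve in $\C^k$ minimizes area, and its density at infinity is its degree. A minimizer of density one is a plane, so the first interesting case of the converse problem is the following.

\begin{question}
Which entire area-minimizing surfaces in $\R^n$ have the area growth of a conic?
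\end{question}

Morgan \cite{Morgan} showed that two-dimensional minimizing cones are sums of complex lines. In $\R^4$, Micallef \cite{Micallef} proved that complete, oriented, parabolic, stable minimal surfaces are holomorphic, and Li--Wu--Zhou \cite{LWZ} have recently removed the parabolicity assumption. Building on Micallef's work, Edelen, Franco Reyna and Minter \cite{EFM1} showed that minimizers in $\R^4$ with quadratic area growth are algebraic. In higher codimension, stability no longer forces holomorphicity \cite{AMP,LWZ}. Nor does density two bound the topology of a minimal surface, as the singly periodic Scherk surfaces in $\R^3$ show (see \cite{Bi} for the classification in that setting).

The question was answered in every codimension in \cite{EFM}. The purpose of this paper is to give a short proof of that result.

\begin{theorem}[\cite{EFM}]\label{thm:main}
Let $n\geq4$, and regard $\C^2$ as $\R^4\times\{0\}\subset\R^n$. If $T$ is an area-minimizing integral $2$-current in $\R^n$ with $\del T=0$ and $\Theta_T(\infty)=2$, then one of the following holds:
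\begin{enumerate}
\item $T=2\cur{P}$, where $P$ is an affine plane;
\item $T=A_\#\cur{p_1+P_1}+A_\#\cur{p_2+P_2}$, where $P_1,P_2\subset\C^2$ are complex lines, $p_1,p_2\in\R^n$, and $A\in O(n)$;
\item $T=A_\#\cur{p+\{q=0\}}$, where $q$ is an irreducible complex polynomial of degree two on $\C^2$, $p\in\R^n$, and $A\in O(n)$.
\end{enumerate}
In the last case $T$ is smooth, of multiplicity one, and of genus zero.
\end{theorem}

As in \cite{EFM}, the proof splits according to whether or not a tangent cone at infinity is a double plane. The argument for the second alternative works for every density, and so it also gives the other classification theorem of that paper.

\begin{theorem}[\cite{EFM}]\label{thm:mult-one}
Let $T$ be an area-minimizing integral $2$-current in $\R^n$ with $\del T=0$ and $Q:=\Theta_T(\infty)<\infty$, whose tangent cones at infinity have multiplicity one. Then there is only one such cone, and the span $W$ of its planes carries an orthogonal complex structure for which
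\[
T=\sum_{j=1}^l\cur{p_j+V_j},\qquad \sum_{j=1}^l\deg V_j=Q,
\]
with irreducible algebraic curves $V_j\subset W$ and points $p_j\in\R^n$.
\end{theorem}

The double plane is the hard case, because the two sheets might be joined by infinitely many handles. In \cite{EFM} these are excluded by a sheeting theorem. Its proof combines Rivi\`ere's decay theorem \cite{Riviere}, Almgren's approximation by multi-valued Dirichlet minimizers, an improved height bound, and an extension to large scales of the planar frequency function of Krummel--Wickramasekera \cite{KW}. The sheets are then expanded asymptotically and compared with a holomorphic model.

We use none of these tools, and in this case we never show that the surface is a graph near infinity. Apart from textbook geometric measure theory, our proof of Theorem \ref{thm:main} relies on three classical results: Morgan's theorem on cones, Stoll's algebraicity criterion, and Micallef's theorem in $\R^4$, whose short proof is recalled in the Appendix.

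\vspace{3mm}

\textbf{Outline of the Proof:}
Unless $T$ is planar, it is a smooth connected surface $M$. Let $\Theta(R)$ be its density ratio in a ball of radius $R$ centered on $M$.

\emph{Step 1.} Parametrize each component of $M\cap\del B_R$ with constant speed, and fill it by its harmonic extension. Every integer $k$ satisfies $3|k|\leq k^2+2$. Applied to the Fourier series of the curves, this turns area comparison into the inequality
\[
R\,\Theta'\geq(\Theta-1)(2-\Theta).
\]
Hence $2-\Theta(R)=O(1/R)$. The same comparison shows that most slices consist of one or two long curves, together with others of bounded total length. No assumption on the topology of $M$ is needed.

\emph{Step 2.} Suppose a tangent cone at infinity is $2\cur{P}$. By Step 1 and the first variation formula, the coordinates normal to $P$ have Dirichlet energy $O(R)$ in $B_R$. If three of them were independent on $M$, the determinant of their Dirichlet form would be $O(R^3)$. But the first eigenvalues of the long curves force this determinant to grow like $R^4$ at most radii. So $M$ lies in $\R^4$, where Micallef's theorem applies.

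\emph{Step 3.} If the tangent cones have multiplicity one, the ends are annuli. They can be cut off and replaced by disks that are almost complex. Comparison with these disks shows that $T$ is calibrated by a K\"ahler form.

\vspace{3mm}

\textbf{Relation to earlier arguments:}
Step 1 is an explicit, non-perturbative form of Rivi\`ere's lower-epiperimetric inequality \cite{Riviere} for density two. That inequality follows work of White \cite{White}, and both use Fourier series to build competitors. The constant-speed parametrization is Hurwitz's device for the isoperimetric inequality. We do not know an earlier source for the third bound in Lemma \ref{lem:fill}. The determinant argument in Step 2 is due to Li--Wang \cite[Lemma 1 and Theorem 2]{LiWang}; we adapt it to slices that may have many small components. The theorems of Micallef and Stoll are combined as in \cite{EFM1} and in the first version of \cite{EFM}. Step 3 uses the ``calibrated at infinity'' idea of \cite{EFM}, with a competitor for which logarithmic terms need not be excluded first.

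\section{Preliminaries}\label{sec:prelim}

We write $r=|x|$, and $B_R$ for the open ball of radius $R$ about the origin. Constants $C$ may depend on the surface, but not on the radius.

\subsection*{Currents and tangent cones}

Let $T$ be an area-minimizing integral $2$-current in $\R^n$ with $\del T=0$. We use the following standard facts, for which see \cite{Simon}.

\begin{itemize}
\item \emph{Monotonicity.} The ratio $\|T\|(B_R(p))/\pi R^2$ is nondecreasing in $R$, and is constant only if $T$ is a cone with vertex $p$. Its limit as $R\to0$ is the density $\Theta_T(p)$, which is at least $1$ on the support. Its limit as $R\to\infty$ is $\Theta_T(\infty)$, which does not depend on $p$.
\item \emph{Compactness.} If $\Theta_T(\infty)<\infty$ and $R_j\to\infty$, a subsequence of the rescalings $R_j^{-1}T$ converges to a minimizing cone of density $\Theta_T(\infty)$, called a tangent cone at infinity. The supports converge locally in Hausdorff distance. Tangent cones at points are obtained in the same way.
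\item \emph{Allard's theorem.} Near a point of density one, $T$ is a smooth embedded minimal surface of multiplicity one. The convergence above is smooth, with multiplicity one, near each point where the limit has density one.
\end{itemize}

\begin{theorem}[Morgan \cite{Morgan}]\label{thm:morgan}
An area-minimizing integral $2$-dimensional cone without boundary is a sum $\cur{P_1}+\dots+\cur{P_Q}$ of oriented planes, possibly repeated. These are complex lines, with their complex orientations, for some orthogonal complex structure on $P_1+\dots+P_Q$.
\end{theorem}

In particular all densities are integers, and distinct planes of a tangent cone meet only at the origin.

\begin{lemma}\label{lem:reduce}
Let $T$ be as in Theorem \ref{thm:main}. Either $T$ has the form {\rm(1)} or {\rm(2)}, or $T=\cur{M}$ for a connected, oriented, properly embedded smooth minimal surface $M$.
\end{lemma}

\begin{proof}
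If some point has density $2$, then $T$ is a cone about that point, and Theorem \ref{thm:morgan} gives (1) or (2). Otherwise every point of the support has density $1$, and $T=\cur M$ with $M$ smooth by Allard's theorem. Each component of $M$ has density at least $1$ at infinity, with equality only for a plane. So if $M$ is disconnected it consists of two planes, and Theorem \ref{thm:morgan}, applied to the tangent cone at infinity, gives (2).
\end{proof}

\subsection*{Minimal surfaces}

On a minimal surface, $\nabla$ and $\Delta$ denote the intrinsic gradient and Laplacian. Put $\sigma=|x^\perp|/r$, where $x^\perp$ is the normal part of the position vector. The coordinate functions are harmonic, and
\begin{equation}\label{eqn:logr}
|\nabla r|^2=1-\sigma^2,\qquad \Delta\log r=2\sigma^2/r^2\geq0 .
\end{equation}
If $\Theta_T(\infty)<\infty$, the cutoff functions $\chi_k=\min\{1,(2-\log r/\log k)_+\}$ equal $1$ on $B_k$, have compact support, and satisfy
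\begin{equation}\label{eqn:cutoff}
\int|\nabla\chi_k|^2\,d\|T\|\leq C/\log k\longrightarrow0 .
\end{equation}
This has the following well-known consequence.

\begin{lemma}\label{lem:liouville}
On the surface $M$ of Lemma \ref{lem:reduce}, every nonconstant harmonic function $u$ has $\int_M|\nabla u|^2=\infty$.
\end{lemma}

\begin{proof}
If the energy is finite, then by \eqref{eqn:cutoff} and Cauchy--Schwarz,
\[
\int_M\chi_k\frac{|\nabla u|^2}{1+u^2}=-\int_M\arctan(u)\,\langle\nabla\chi_k,\nabla u\rangle\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection*{Complex curves}

\begin{theorem}[Micallef \cite{Micallef}]\label{thm:micallef}
A connected, oriented, properly embedded, stable minimal surface in $\R^4$ with quadratic area growth is a complex curve, with its complex orientation, for some orthogonal complex structure on $\R^4$.
\end{theorem}

\begin{theorem}[Stoll \cite{Stoll}; see also \cite{Stolzenberg}]\label{thm:stoll}
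A closed complex analytic curve in $\C^N$ with finite density at infinity is algebraic, and its degree equals that density.
\end{theorem}

For Theorem \ref{thm:mult-one}, where $T$ may be singular, we also need King's theorem \cite{King}: an integral $2$-current without boundary in $\C^N$, whose oriented tangent planes are almost everywhere complex lines, is a locally finite sum of irreducible analytic curves with positive integer multiplicities. It is not needed for Theorem \ref{thm:main}.

\section{Decay of the density deficit}\label{sec:decay}

This section rests on an elementary isoperimetric inequality for curves on a sphere.

\begin{lemma}[Filling spherical curves]\label{lem:fill}
A smooth closed curve of length $2\pi Rt$ in $\del B_R$ bounds a parametrized disk of area at most
\[
\pi R^2\min\Big\{t,\ t^2,\ \frac{t^2+2}{3}\Big\}.
\]
\end{lemma}

\begin{proof}
We may take $R=1$. Parametrize the curve with constant speed $t$ as $\gamma(\theta)=\sum_{k\in\Z}c_ke^{ik\theta}$, where $c_k\in\C^n$. Since $|\gamma|=1$ and $|\gamma'|=t$,
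\[
\sum|c_k|^2=1,\qquad\sum k^2|c_k|^2=t^2 .
\]
The harmonic extension $h(se^{i\theta})=\sum c_ks^{|k|}e^{ik\theta}$ is smooth on the closed unit disk, and its area is at most
\[
\frac12\int|Dh|^2=\pi\sum|k|\,|c_k|^2 .
\]
The three bounds follow, respectively, from Cauchy--Schwarz, from $|k|\leq k^2$, and from $3|k|\leq k^2+2$. The last inequality is $(|k|-1)(|k|-2)\geq0$, which holds for every integer $k$.
\end{proof}

In the rest of this section and in the next, $M$ is the connected surface of Lemma \ref{lem:reduce}. Write
\[
M_R=M\cap B_R,\qquad\Gamma_R=M\cap\del B_R,\qquad\Theta(R)=\frac{\operatorname{area}(M_R)}{\pi R^2}.
\]
After a translation and a dilation, we may assume that $0\in M$ and $\Theta(1)\geq3/2$. In particular $1\leq\Theta\leq2$.

Call $R$ \emph{regular} if it is a regular value of $r|_M$. Regular radii form an open set of full measure, on which $\Theta$ is smooth. For regular $R$, the slice $\Gamma_R$ is a finite union of smooth closed curves. Denote their lengths by $2\pi R\ell_1\geq2\pi R\ell_2\geq\cdots$, and put $\ell=\sum\ell_i$. The identity $\Delta r^2=4$ and the coarea formula give
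\begin{equation}\label{eqn:flux}
\int_{\Gamma_R}|\nabla r|=2\pi R\,\Theta,\qquad
\int_{\Gamma_R}\frac1{|\nabla r|}=2\pi R\Big(\Theta+\frac{R\Theta'}2\Big).
\end{equation}
By Cauchy--Schwarz and $\Theta\leq2$, it follows that
\begin{equation}\label{eqn:length}
\ell^2\leq\Theta^2+R\Theta' .
\end{equation}
On the other hand, $M_R$ has no more area than the disks that Lemma \ref{lem:fill} provides for the components of $\Gamma_R$. Therefore
\begin{equation}\label{eqn:compare}
\Theta\leq\sum_i\min\Big\{\ell_i,\ \ell_i^2,\ \frac{\ell_i^2+2}3\Big\}.
\end{equation}

\begin{theorem}[Density decay]\label{thm:decay}
For every $R>0$ we have $2-\Theta(R)\leq1/R$.
\end{theorem}

\begin{proof}
In \eqref{eqn:compare}, use the third bound for $\ell_1$ and the second for the other curves. Since $3\ell_i^2\leq\ell_i^2+2\ell_1\ell_i$, we get
\[
3\Theta\leq\ell_1^2+2+3\sum_{i\geq2}\ell_i^2\leq\ell^2+2 .
\]
Together with \eqref{eqn:length}, this gives
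\[
R\Theta'\geq(\Theta-1)(2-\Theta)
\]
at every regular radius. The theorem is trivial if $R\leq1$ or $\Theta(R)=2$. Otherwise $g=\log\frac{\Theta-1}{2-\Theta}$ is finite and nondecreasing on $[1,R]$, with $g(1)\geq0$ and $g'(\rho)\geq1/\rho$ almost everywhere. Hence $g(R)\geq\log R$, that is, $2-\Theta(R)\leq(\Theta(R)-1)/R\leq1/R$.
\end{proof}

\begin{remark}
The rate is optimal. On the parabola $\{z=w^2\}$, with $s=|w|^2$, one has $R^2=s+s^2$ and $2-\Theta(R)=1/(1+s)$.
\end{remark}

Call a regular radius $R$ \emph{good} if $R^2\Theta'(R)\leq32$. Call a component of $\Gamma_R$ \emph{short} if $\ell_i\leq1/2$, and \emph{long} otherwise.

\begin{cor}[Structure of most slices]\label{cor:slices}
The good radii make up at least $9/10$ of every interval $[R,2R]$, with respect to the measure $d\rho/\rho$. As $R\to\infty$ through good radii:
\begin{enumerate}
\item the short curves have total length at most $128\pi$;
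\item there is either one long curve, with $\ell_1=2+o(1)$, or there are two, with $\ell_1,\ell_2=1+o(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:decay},
\[
\int_R^{2R}\rho^2\Theta'(\rho)\,\frac{d\rho}\rho\leq2R\,(2-\Theta(R))\leq2 .
\]
So the radii in $[R,2R]$ that are not good have measure at most $\frac1{16}<\frac1{10}\log2$.

Let $R$ be good, and put $\eps=32/R$. Then \eqref{eqn:length} gives $\ell\leq\Theta+\eps$, and the first two bounds in \eqref{eqn:compare} give
\[
0\leq\sum_i\ell_i(1-\ell_i)_+=\ell-\sum_i\min\{\ell_i,\ell_i^2\}\leq\ell-\Theta\leq\eps .
\]
Hence the short curves have $\sum\ell_i\leq2\eps$, which is (1). Each long curve has $\ell_i\geq1-2\eps$, and the long curves together have $\sum\ell_i=2+o(1)$. This implies (2).
\end{proof}

\section{Multiplicity-two tangent plane}\label{sec:double}

We now assume that $R_j^{-1}T\to2\cur P$ for some plane $P$ and some sequence $R_j\to\infty$. Let $y$ be the orthogonal projection of $x$ to $P^\perp$. We first convert the decay of the density into a height bound, and then count the independent components of $y$.

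\begin{lemma}[Height bound]\label{lem:height}
For every $R>0$,
\[
\sup_{M_R\cup\Gamma_R}|y|^2+\int_{M_R}|\nabla y|^2\leq CR .
\]
\end{lemma}

\begin{proof}
The monotonicity formula and Theorem \ref{thm:decay} give
\begin{equation}\label{eqn:tail}
\int_{M\setminus B_R}\frac{\sigma^2}{r^2}=\pi(2-\Theta(R))\leq\frac\pi R .
\end{equation}
Let $f=|y|^2/r^2\in[0,1]$. Its Euclidean gradient satisfies $\langle Df,x\rangle=0$ and $|Df|\leq2\sqrt f/r$. Hence
\[
r^2\,|\langle\nabla f,\nabla\log r\rangle|=|\langle Df,x^\perp\rangle|\leq2\sqrt f\,\sigma .
\]
Fix $R$, put $\lambda=(R/r)^{1/2}$, and consider the Lipschitz tangent field
\[
X=(1-\lambda)_+\,f\,\nabla\log r ,
\]
which vanishes on $M_R$. Where $r>R$, we have $\nabla(1-\lambda)=\frac12\lambda\nabla\log r$ and $\lambda<1$, so by \eqref{eqn:logr},
\[
r^2\operatorname{div}X\geq\tfrac12\lambda f(1-\sigma^2)-2\sqrt f\,\sigma\geq\tfrac14\lambda f-5\lambda^{-1}\sigma^2 .
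\]
By \eqref{eqn:flux}, the flux of $X$ through a regular slice $\Gamma_S$ is at most $4\pi\sup_{\Gamma_S}f$. This tends to zero along regular radii $S_j\in[R_j,2R_j]$, because $R_j^{-1}M\to P$ locally in Hausdorff distance. We apply the divergence theorem on $M_{S_j}$, let $j\to\infty$, and use \eqref{eqn:tail} on dyadic annuli:
\[
\int_{M\setminus B_R}\frac{\lambda f}{r^2}
\leq20\int_{M\setminus B_R}\frac{\sigma^2}{\lambda r^2}
\leq20\sum_{k\geq0}2^{(k+1)/2}\frac\pi{2^kR}\leq\frac CR .
\]
In particular $\int_{M_{2R}\setminus M_R}|y|^2\leq CR^3$ for every $R>0$. Summing over dyadic scales gives $\int_{M_{2R}}|y|^2\leq CR^3$.

Finally, $y$ is harmonic. The mean value inequality for subharmonic functions on minimal surfaces and the Caccioppoli inequality therefore bound both terms in the lemma by $CR^{-2}\int_{M_{2R}}|y|^2$.
\end{proof}

\begin{theorem}[Codimension bound]\label{thm:codim}
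The set $y(M)$ spans a subspace of dimension at most two. Hence $M$ lies in a $4$-dimensional subspace of $\R^n$.
\end{theorem}

\begin{proof}
Suppose instead that the span contains a $3$-dimensional subspace $V$. For $e\in V\setminus\{0\}$, the harmonic function $\langle e,y\rangle$ vanishes at $0\in M$ but not identically, so it is nonconstant. Consider the quadratic forms
\[
\cD_R(e)=\int_{M_R}|\nabla\langle e,y\rangle|^2,\qquad e\in V .
\]
They increase with $R$. By Lemma \ref{lem:liouville} and the compactness of the unit sphere of $V$,
\begin{equation}\label{eqn:diverge}
\min_{|e|=1}\cD_R(e)\longrightarrow\infty\quad\text{as }R\to\infty .
\end{equation}
In particular $\cD_R$ is positive definite for large $R$. Lemma \ref{lem:height} gives
\begin{equation}\label{eqn:det-upper}
\det\cD_R\leq CR^3 .
\end{equation}
We claim that, as $R\to\infty$ through good radii,
\begin{equation}\label{eqn:det-lower}
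R\,\frac d{dR}\log\det\cD_R\geq4-o(1).
\end{equation}
This will finish the proof. Indeed, $\log\det\cD_R$ is nondecreasing and $\frac9{10}\cdot4>\frac72$. So \eqref{eqn:det-lower} and Corollary \ref{cor:slices} give $\det\cD_{2R}\geq2^{7/2}\det\cD_R$ for all large $R$, contradicting \eqref{eqn:det-upper}.

To prove the claim, let $R$ be large and good. Write $\Gamma'$ for the union of the long curves in $\Gamma_R$, and $\Gamma''$ for the union of the short ones. Let $\del_s$ be the arclength derivative and $\del_\nu$ the outward conormal derivative. Take an orthogonal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of eigenfunctions of $-\del_s^2$ on $\Gamma'$, with eigenvalues $(\mu_j/R)^2$, where $0=\mu_0\leq\mu_1\leq\cdots$. By Corollary \ref{cor:slices},
\[
(\mu_1,\mu_2,\mu_3)=(\tfrac12,\tfrac12,1)+o(1)\qquad\text{or}\qquad(\mu_1,\mu_2,\mu_3)=(0,1,1)+o(1),
\]
according as there are one or two long curves. In both cases
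\begin{equation}\label{eqn:sum}
\mu_1+\mu_2+\mu_3=2+o(1).
\end{equation}

Choose a $\cD_R$-orthonormal basis $e_1,e_2,e_3$ of $V$ such that $\langle e_j,y\rangle$ is orthogonal to $\phi_i$ in $L^2(\Gamma')$ whenever $1\leq i<j$. This is possible: choose $e_3$, then $e_2$, then $e_1$, each subject to two linear conditions. Let $u_j$ be $\langle e_j,y\rangle$ minus its mean over $\Gamma'$, and put
\[
I_j=R\int_{\Gamma_R}|\nabla u_j|^2 .
\]
The coarea formula and $|\nabla r|\leq1$ give
\begin{equation}\label{eqn:trace}
R\,\frac d{dR}\log\det\cD_R=R\sum_{j=1}^3\int_{\Gamma_R}\frac{|\nabla u_j|^2}{|\nabla r|}\geq I_1+I_2+I_3 .
\end{equation}
Since $u_j$ is harmonic,
\[
1=\int_{M_R}|\nabla u_j|^2=\int_{\Gamma'}u_j\,\del_\nu u_j+\int_{\Gamma''}u_j\,\del_\nu u_j .
\]
On $\Gamma'$, the function $u_j$ is orthogonal to $\phi_0,\dots,\phi_{j-1}$. So $\mu_j\|u_j\|_{L^2(\Gamma')}\leq R\|\del_su_j\|_{L^2(\Gamma')}$, and
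\[
2\mu_j\int_{\Gamma'}u_j\,\del_\nu u_j\leq2R\,\|\del_su_j\|_{L^2(\Gamma')}\|\del_\nu u_j\|_{L^2(\Gamma')}\leq I_j .
\]
For $\Gamma''$, note that $|e_j|=o(1)$ by \eqref{eqn:diverge}. Thus $\sup_{\Gamma_R}|u_j|=o(\sqrt R)$ by Lemma \ref{lem:height}. As $\Gamma''$ has length at most $128\pi$,
\[
\Big|\int_{\Gamma''}u_j\,\del_\nu u_j\Big|\leq o(\sqrt R)\,\sqrt{128\pi}\,\sqrt{I_j/R}=o(1)\sqrt{I_j}.
\]
Since $\mu_j$ is bounded, the last three displays give $2\mu_j\leq I_j+o(1)\sqrt{I_j}$, and hence $I_j\geq2\mu_j-o(1)$. Now \eqref{eqn:det-lower} follows from \eqref{eqn:sum} and \eqref{eqn:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when some tangent cone at infinity is a double plane]
By Lemma \ref{lem:reduce}, we may assume that $T=\cur M$ with $M$ smooth and connected. By Theorem \ref{thm:codim}, $M$ lies in an affine copy of $\R^4$. It is stable there, since it minimizes area. By Theorem \ref{thm:micallef}, a rigid motion makes it a complex curve in $\C^2$, and by Theorem \ref{thm:stoll} this curve is a conic. It is irreducible because it is smooth and connected. This is (3), and an irreducible conic has genus zero.
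\end{proof}

\section{Multiplicity-one tangent cones}\label{sec:mult-one}

In this section $T$ is as in Theorem \ref{thm:mult-one}. We begin with the classical description of its ends (compare \cite{CO}).

\begin{lemma}[Expansion of the ends]\label{lem:ends}
Outside a ball, $T$ consists of $Q$ disjoint smooth annuli of multiplicity one. Each has an oriented conformal parametrization
\[
X_i(\zeta)=L_i\zeta+b_i\log|\zeta|+c_i+Y_i(\zeta),\qquad|\zeta|>1,
\]
where $L_i:\C\to\R^n$ is real-linear, injective and conformal, $b_i,c_i\in\R^n$, and $|Y_i|+|\zeta||DY_i|=O(|\zeta|^{-1})$ as $\zeta\to\infty$.
\end{lemma}

\begin{proof}
By Allard's theorem, every sequence of rescalings $R_j^{-1}T$ with $R_j\to\infty$ has a subsequence converging smoothly, away from the origin, to $Q$ planes that meet only at the origin. So for some $R_0>1$, the part of $T$ in $\{r\geq R_0\}$ is a smooth surface of multiplicity one on which $r$ has no critical points. It consists of $Q$ annuli, each meeting $\del B_R$ in a single curve of length $(2\pi+o(1))R$.

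The interior of such an annulus $E$ has an oriented conformal parametrization $X$ by $\{1<|\zeta|<\beta\}$, with $|X|\to\infty$ as $|\zeta|\to\beta$. We must have $\beta=\infty$. Otherwise $\chi_k$ would have energy at least $2\pi/\log\beta$ on $E$ for all large $k$, contrary to \eqref{eqn:cutoff}.

The function $v=\log|X|$ is positive, and subharmonic by \eqref{eqn:logr}. Its flux through a circle $|\zeta|=\rho$ is thus at most its flux through $E\cap\del B_R$ for all large $R$, and the latter is at most $2\pi+o(1)$. Hence, for $\rho\geq2$,
\begin{equation}\label{eqn:mean}
\frac1{2\pi}\int_0^{2\pi}v(\rho e^{i\theta})\,d\theta\leq\log\rho+C .
\end{equation}
The mean value inequality on the disk of radius $|\zeta|/2$ about $\zeta$ now gives $v(\zeta)\leq C\log|\zeta|$ for large $|\zeta|$. So the harmonic map $X$ has polynomial growth, and its Fourier expansion has the form
\[
X(\zeta)=b\log|\zeta|+\operatorname{Re}\sum_{k\leq N}a_k\zeta^k,\qquad b\in\R^n,\quad a_k\in\C^n .
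\]
Conformality means that $X_\zeta\cdot X_\zeta=0$, for the complex bilinear dot product. If $a_k=0$ for all $k\geq1$, this forces $b=0$, which is impossible as $X$ is unbounded. So we may take $N\geq1$ and $a_N\neq0$, and then $a_N\cdot a_N=0$. It follows that $|X|$ is comparable to $|\zeta|^N$, so $N=1$ by \eqref{eqn:mean}. The map $L\zeta=\operatorname{Re}(a_1\zeta)$ is injective and conformal, and the expansion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult-one}]
By Lemma \ref{lem:ends}, the only tangent cone at infinity is $\sum\cur{P_i}$, where $P_i=L_i(\C)$. Let $J$ be the complex structure on $W=P_1+\dots+P_Q$ given by Theorem \ref{thm:morgan}. Define the constant $2$-form
\[
\omega(v,w)=\langle J\pi_Wv,\pi_Ww\rangle
\]
on $\R^n$, where $\pi_W$ is the orthogonal projection to $W$. By Wirtinger's inequality, $\omega\leq1$ on oriented planes, with equality exactly on the complex lines in $W$.

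For large $\rho$, let $T_\rho$ be the bounded piece of $T$ that remains after the ends $X_i(\{|\zeta|>\rho\})$ are removed. Let $S_\rho$ be the sum of the $Q$ disks
\[
F_i(\zeta)=L_i\zeta+b_i\log\rho+c_i+Y_i(\rho^2/\bar\zeta),\qquad|\zeta|\leq\rho,
\]
where the last term is $0$ at $\zeta=0$. Since $F_i=X_i$ on $|\zeta|=\rho$, we have $\del S_\rho=\del T_\rho$.

The bound on $DY_i$ gives $|DF_i-L_i|\leq C\rho^{-2}$. So the tangent planes of $F_i$ lie within $C\rho^{-2}$ of $P_i$. The smooth function $\omega$ on the Grassmannian attains its maximum at $P_i$, and therefore $1-\omega\leq C\rho^{-4}$ on these planes. The disks have area at most $C\rho^2$. Minimality and Stokes' theorem now give
\[
\int\big(1-\omega(\vec T)\big)\,d\|T_\rho\|=\bM(T_\rho)-T_\rho(\omega)\leq\bM(S_\rho)-S_\rho(\omega)\leq C\rho^{-2}.
\]
The integrand is nonnegative, so letting $\rho\to\infty$ shows that almost every oriented tangent plane of $T$ is a complex line in $W$.

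Regard $\R^n=W\oplus W^\perp$ as a real subspace of the Hermitian space $W\oplus(W^\perp\otimes\C)$. By King's theorem, $T$ is a sum of irreducible analytic curves. Each of them is unbounded and has density at least one at infinity. So there are finitely many, and they have multiplicity one by Lemma \ref{lem:ends}. By Theorem \ref{thm:stoll} they are algebraic, with degrees adding up to $Q$. Finally, the regular part of each curve is connected and everywhere tangent to $W$, so the curve lies in a translate of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when no tangent cone at infinity is a double plane]
By Lemma \ref{lem:reduce}, we may assume that $T=\cur M$ with $M$ smooth and connected. By Theorem \ref{thm:morgan}, every tangent cone at infinity consists of two planes meeting only at the origin. The preceding proof applies with $\dim_\C W=2$, and shows directly that the tangent planes of $M$ are complex lines in $W$. So $M$ is a smooth connected complex curve in a translate of $W\cong\C^2$, and by Theorem \ref{thm:stoll} it is an irreducible conic. This is (3).
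\end{proof}

\appendix

\section{Stable surfaces in $\R^4$}

For completeness we prove Theorem \ref{thm:micallef}. The argument is Micallef's \cite{Micallef}, written in real notation.

\begin{proof}[Proof of Theorem \ref{thm:micallef}]
Let $j$ and $J$ be the rotations by $\pi/2$ in the oriented tangent and normal bundles of the surface $M$. Both are parallel. Let $\II$ be the second fundamental form, with components $\II_{ab}$ in an oriented orthonormal frame, and put $\cB V=\sum_{a,b}\langle\II_{ab},V\rangle\II_{ab}$ for normal vectors $V$. The Jacobi operator is $L=\Delta^\perp+\cB$, and stability says that $\cI(V,V)=-\int\langle LV,V\rangle\geq0$ for compactly supported normal fields $V$.

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and put $V_\alpha=Je_\alpha^\perp$. Translations preserve minimality, so $Le_\alpha^\perp=0$, and hence
\[
LV_\alpha=(\cB J-J\cB)e_\alpha^\perp,\qquad
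\sum_\alpha\langle LV_\alpha,V_\alpha\rangle=\operatorname{tr}(J^{-1}\cB J)-\operatorname{tr}\cB=0 .
\]
Since $\sum_\alpha|V_\alpha|^2=2$, integration by parts and \eqref{eqn:cutoff} give
\[
\sum_\alpha\cI(\chi_kV_\alpha,\chi_kV_\alpha)=2\int_M|\nabla\chi_k|^2\longrightarrow0 .
\]
By Cauchy--Schwarz for the nonnegative form $\cI$, we get $\cI(\chi_kV_\alpha,Z)\to0$ for every compactly supported normal field $Z$. Thus $LV_\alpha=0$, and $\cB$ commutes with $J$.

The symmetric map $\cB=2(\II_{11}\otimes\II_{11}+\II_{12}\otimes\II_{12})$ is therefore a multiple of the identity. Equivalently, $\II_{11}$ and $\II_{12}$ are orthogonal and of equal length, so $\II_{12}=\pm J\,\II_{11}$. As $\II$ is trace-free, at each point one of the two tensors $\II(\cdot,j\,\cdot)\mp J\,\II(\cdot,\cdot)$ vanishes. They are real-analytic and $M$ is connected, so one of them vanishes identically.

With the corresponding sign, define $\cJ=j\oplus(\pm J)$, an orthogonal complex structure on $\R^4$ at each point of $M$. Differentiate it along $M$. The tangent--tangent and normal--normal blocks of the derivative vanish because $j$ and $J$ are parallel. The block taking tangent vectors to normal vectors is the tensor just shown to vanish, and the remaining block vanishes by skew-symmetry. So $\cJ$ is constant, and $M$ is a complex curve for $\cJ$.
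\end{proof}

\end{document}
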